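\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}[defn]{Remark}
\newtheorem{note}[defn]{Notations}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pr}{pr}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}

\title[Extension for singular Hermitian vector bundles]{Ohsawa--Takegoshi extension for singular Hermitian vector bundles on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
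We prove an optimal $L^2$ extension theorem on weakly pseudoconvex K\"ahler manifolds for vector bundles of any rank with singular metrics. The metric is locally Griffiths semipositive up to a smooth weight, and the Nakano curvature conditions are imposed only almost everywhere. No approximation is assumed, and the determinant of the metric may be identically infinite on the subvariety. In higher rank there is a new obstruction: a holomorphic section whose norm has a pole of order exactly one. We prove extension when there is no such section and show that it can fail otherwise. For smooth hypersurfaces we obtain a corrected statement that holds in all cases.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Ohsawa and Takegoshi \cite{OT87} extends holomorphic sections from a subvariety with a bound on their $L^2$ norm. The optimal bound is due to B\l ocki \cite{Blo13} and Guan--Zhou \cite{GZ15}. Cao \cite[Theorem 1.3]{Cao17} and Zhou--Zhu \cite{ZZ18,ZZ20} established it on weakly pseudoconvex K\"ahler manifolds for line bundles with singular metrics.

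Here we replace the line bundle by a vector bundle $V$ of arbitrary rank $N$. A singular metric $h$ on $V$ is given by its dual $h^*$, a semipositive Hermitian form on each fibre of $V^*$ which is definite almost everywhere. Thus
$|e|_h=\sup\{|\xi(e)|:|\xi|_{h^*}\le1\}\in[0,\infty]$
is defined at every point. The metric is \emph{Griffiths semipositive} if $\log|\xi|_{h^*}$ is psh for all local holomorphic sections $\xi$ of $V^*$. We call it \emph{quasi-positive} if locally $he^{-C|z|^2}$ is Griffiths semipositive for some $C$.

In a holomorphic frame we write $|\xi|_{h^*}^2=\xi G\xi^*$ and $\phi=\log\det G$, so that $\det h=e^{-\phi}$. If $h$ is quasi-positive, then $G$ is locally bounded and $\phi$ is quasi-psh. The Lelong numbers of $\det h$ are those of $\phi$, normalized so that $\log|z|^2$ has Lelong number $1$. The curvature of $h$ need not be a measure \cite{Rau15}. However, $dG$ is locally integrable and $\partial\db G$ has measure coefficients. Taking the absolutely continuous part, we set
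\begin{equation}\label{curvdef}
\Theta_h=(\partial\db G)_{\rm ac}\,G^{-1}-\partial G\,G^{-1}\wedge\db G\,G^{-1}.
\end{equation}
By Leibniz's rule this transforms like the curvature of a smooth metric. \emph{Inequalities involving $\Theta_h$ are meant almost everywhere and in the sense of Nakano.} Volume forms are normalized so that $|dz_1\wedge\dots\wedge dz_n|_\omega^2\,dV_\omega$ is Lebesgue measure.

We begin with the case of families.

\begin{thm}\label{family}
Let $(X,\omega)$ be a K\"ahler manifold, and let $\pr$ be a proper holomorphic map from $X$ to the disc $\{|w|<R\}$ with $0$ as a regular value. Let $h$ be a Griffiths semipositive singular metric on $V$ with $i\Theta_h\ge0$. Assume that each component of $X_0=\pr^{-1}(0)$ contains a point where the Lelong number of $\det h$ is less than $1$. Then for every square integrable $f\in H^0(X_0,K_{X_0}\otimes V)$ there is $F\in H^0(X,K_X\otimes V)$ with $F|_{X_0}=f\wedge d\pr$ and
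\[
\frac1{\pi R^2}\int_X|F|^2_{\omega,h}\,dV_{X,\omega}\le\int_{X_0}|f|^2_{\omega,h}\,dV_{X_0,\omega}.
\]
\end{thm}

The assumption allows $h$ to be infinite in some directions at every point of $X_0$. In rank one it is superfluous. In higher rank the threshold $1$ is sharp.

\begin{thm}\label{counter}
For every integer $k\ge1$ there is a bundle $V$ of rank two on $X=\mathbb P^1\times\Delta$ with a Griffiths semipositive metric $h$, flat outside $X_0$, with the following properties. The Lelong number of $\det h$ along $X_0$ is $k$, some nonzero $f\in H^0(X_0,K_{X_0}\otimes V)$ has bounded norm, and $H^0(X,K_X\otimes V)=0$.
\end{thm}

Our main theorem shows that this failure comes from the integrality of $k$. To state it we need some notation.

\begin{note}
(a) Let $I\subset\mathbb R$ be an interval unbounded above, and let $W$ be smooth on $I$ with
\[
W,\ W',\ W''>0,\qquad WW''\le (W')^2,\qquad W'(\infty)<\infty .
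\]
Put $c(t)=e^tW''(t)$ and $s=W/W'$. In the notation of \cite{Cao17}, $W=se^{-u}$, $W'=e^{-u}$ and $c=c_A$.

(b) Let $\Psi\not\equiv-\infty$ be locally of the form $\kappa\log|v|_H^2$, where $\kappa>0$ is fixed, $v$ is a holomorphic map and $H$ is a smooth positive definite matrix. We assume that $-\Psi$ takes its finite values in $I$, and that $e^{-(1-\eps)\Psi}$ is locally integrable for $0<\eps<1$. Let $Z$ be the regular part of the zero variety of the multiplier ideal $\cI(\Psi)$. It carries Ohsawa's measure $dV[\Psi]$, the (possibly infinite) limit as $m\to\infty$ of $\mathbf 1_{\{-m-1<\Psi<-m\}}e^{-\Psi}dV_{X,\omega}$; see \cite{Dem15}.

(c) Fix a log resolution $\mu:\widetilde X\to X$ of $\Psi$ which is an isomorphism off the poles and, over relatively compact sets, a finite composition of blow-ups. Let $\Pi$ be the polar divisor of $\Psi\circ\mu$. Consider a component $D$ of $\Pi$ along which the Jacobian of $\mu$ vanishes to order $q$. We call $D$ a \emph{place} over a component of $Z$ if it dominates that component and its coefficient in $\Psi\circ\mu$ is $q+1$. Every component of $Z$ has a place over it.
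\end{note}

If $h$ is Griffiths semipositive, the radial convolutions of $G$ define smooth Griffiths seminegative metrics decreasing to $G$ \cite{BP08,Rau15}. Since $V\otimes\det V^*=\Lambda^{N-1}V^*$, it follows that for every holomorphic section $F$ of $V$ the function
\[
u_F=\log\big(F^*\operatorname{adj}(G)F\big),
\]
which equals $\log|F|_h^2+\phi$ almost everywhere, is psh. For quasi-positive $h$ it is quasi-psh.

\begin{defn}
Let $D=\{w=0\}$ be a smooth connected hypersurface, and let $\nu_D$ denote the generic Lelong number along $D$. The \emph{order} of a holomorphic germ $F$ of $V$ at a point of $D$ is
\[
\ord F=\nu_D(u_F)-\nu_D(\phi).
\]
Informally, $|F|_h$ behaves like $|w|^{\ord F}$. We say that $h$ is \emph{resonant} along $D$ if some germ has order exactly $-1$.
\end{defn}

\begin{thm}\label{main}
Let $(X,\omega)$ be a weakly pseudoconvex K\"ahler manifold of dimension $n$, and let $W,\Psi,Z$ be as above. Let $h$ be a quasi-positive singular metric on a holomorphic vector bundle $V$ such that
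\begin{equation}\label{curv}
i\Theta_h+\ddb\Psi\ge0,\qquad s(-\Psi)\,(i\Theta_h+\ddb\Psi)+\ddb\Psi\ge0 .
\end{equation}
Let $f\in H^0(Z,K_X\otimes V)$ satisfy $\int_Z|f|^2_{\omega,h}\,dV[\Psi]<\infty$. Assume that $\mu^*h$ is not resonant along any place over a component on which $f\not\equiv0$. Then there is $F\in H^0(X,K_X\otimes V)$ with $F|_Z=f$ and
\begin{equation}\label{est}
\int_Xc(-\Psi)|F|^2_{\omega,h}\,dV_{X,\omega}\le W'(\infty)\int_Z|f|^2_{\omega,h}\,dV[\Psi].
\end{equation}
\end{thm}

\begin{remark}\label{rem}
(a) Orders are at least $-\nu_D(\phi)$. So there is no resonance if $\nu_D(\phi\circ\mu)<1$, and in particular if $\det h$ is not identically infinite on the component in question.

(b) In rank one the last condition holds wherever $f\not\equiv0$. Also, the inequalities \eqref{curv} in the sense of currents off the poles imply them in our sense. Indeed, if $\ddb\phi\ge\gamma$ with $\gamma$ continuous, then $\ddb e^\phi\ge e^\phi(\gamma+i\partial\phi\wedge\db\phi)$ by regularization and Fatou's lemma. Thus the case $N=1$ recovers the line bundle case of the main theorem of \cite{ZZ20}. With $\Psi=\log|v|_{h_E}^{2r}$ it gives \cite[Theorem 1.3]{Cao17} without its approximation hypothesis.\footnote{The first inequality in \eqref{curv} is assumed in \cite{GZ15,ZZ20}. It is not displayed in \cite{Cao17}, but it has to be understood there: on the unit disc take $\Psi=\log|z|^2+|z|^2-1$, $h=e^{M|z|^2}$ and $a=1/M$, and let $M\to\infty$.}
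\end{remark}

For a smooth hypersurface, resonance can be removed by changing the bundle along it.

\begin{thm}\label{flat}
Let $X,W,V,h$ be as in Theorem \ref{main}, with no assumption on resonance. Suppose that $\Psi=\log|v|^2_{h_E}$, where $v$ is a section of a smooth Hermitian line bundle vanishing transversally along $Z$. Let $V^\flat\subset\cO(V)$ be the sheaf of sections of order $>-1$ along $Z$.

Then $V^\flat$ is coherent, it contains all locally square integrable holomorphic sections, and $h$ extends to a quasi-positive metric on its locally free locus. Every $f\in H^0(Z,K_X\otimes V^\flat|_Z)$ which is square integrable for this metric extends to a section $F$ of $K_X\otimes V^\flat$ satisfying \eqref{est}.
\end{thm}

We now discuss earlier work in higher rank. Smooth metrics are treated in \cite{GZ15,ZZ20}. The closest result is that of Guan, Mi and Yuan \cite{GMY22}. They prove \eqref{est} for metrics $h_1e^{-\varphi}$ in which the scalar factor satisfies \eqref{curv} and $h_1$ is, on each relatively compact set, an increasing limit of $C^2$ metrics with Nakano curvature at least $-\lambda_k\omega$. Here the $\lambda_k$ are uniformly bounded and tend to $0$ almost everywhere. Their theorem needs no condition on resonance, so Theorem \ref{counter} shows that their approximation hypothesis cannot simply be deleted. Convolution does not provide such approximations \cite{Hos17}.

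Another notion of Nakano positivity asks for H\"ormander's estimate instead \cite{DNWZ23,Ina22}. Its local nature and the associated extension problem are the subjects of the recent preprints \cite{P1,P2}. We do not use them, and our results may overlap with theirs when $\det h$ is not identically infinite on $Z$. Corollary \ref{hormander} shows that metrics of this kind satisfy our curvature condition.

Our proof keeps the scheme and the weights of \cite{GZ15,Cao17}, and uses a log resolution as in \cite{Dem15,ZZ20}. The main point is to construct a smooth extension whose mass on the shells $\{-m-1<\Psi<-m\}$ tends to the norm of $f$. In rank one, \cite{Cao17,ZZ20} rely on strong openness at this stage. We use instead the filtration by order of growth, an idea familiar from parabolic bundles \cite{Sim88}. Without resonance, two extensions of nonnegative order differ by a section which decays like a power of $|w|$, and this lets us compare optimal extensions on transversal discs of different radii. We also need the twisted $L^2$ estimate for $h$ itself. It is proved in the Appendix.

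\section{Proof of Theorem \ref{main}}

We use freely the theorems of Siu and Skoda on Lelong numbers, and the coherence of multiplier ideals \cite{Dem12}. We also use two consequences of the extension theorem for smooth Nakano semipositive bundles \cite{GZ15}. Both follow by applying it to the convolutions of $G$ and passing to the monotone limit. Here $\Delta_r=\{|w|<r\}$, $\Delta=\Delta_1$, and $dA$ is the area measure.

\begin{itemize}
\item[(A)] Let $h$ be Griffiths semipositive near $\overline\Delta_r$ and let $0<\delta<1$. Every $e\in V_0$ with $|e|_h<\infty$ is the value at $0$ of a holomorphic section $F$ with
\[
\|F\|_r^2:=\frac{\delta}{2\pi r^\delta}\int_{\Delta_r}|F|_h^2\,|w|^{\delta-2}dA\le|e|_h^2 .
\]
\item[(B)] Let $h$ be Griffiths semipositive and $\varphi$ be psh near a closed polydisc. By \cite{DS80}, $he^{-\phi-\varphi}$ is an increasing limit of smooth Nakano semipositive metrics. Hence square integrable sections for this metric extend to the polydisc from a point or from a disc parallel to a coordinate axis. The $L^2$ constant depends only on the polydisc.
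\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X'$ be a sublevel set of a smooth psh exhaustion. It suffices to construct $F$ on every such $X'$. Indeed, \eqref{est} bounds these sections on compact sets off the poles of $\Psi$, hence locally everywhere by the maximum principle, and one concludes by Montel's theorem and Fatou's lemma.

Put $\Omega=\mu^{-1}(X')$ and fix a K\"ahler form $\widetilde\omega$ near $\overline\Omega$. We keep the notation $V,h,\Psi$ for the pull-backs. Then $h$ is still quasi-positive and satisfies \eqref{curv}. Let $D_1,\dots,D_l$ be the places which meet $\overline\Omega$.

\medskip
\noindent\textbf{Step 1: A smooth extension.}
Let $D=D_j$. Near a point of $D$ there are coordinates $(z,w)$ with $D=\{w=0\}$ and
\[
\Psi=(q+1)\log|w|^2+\Psi',\qquad \Psi'=\sum_i c_i\log|z_i|^2+\text{a smooth function},\quad c_i\ge0 .
\]
Set $V_D=K_{\widetilde X}\otimes V\otimes\cO(-qD)$. We identify a section $w^qu\,dz\wedge dw$ of $V_D$ with $u$. Its density for the weight $he^{-\Psi}$ is $|u|_h^2|w|^{-2}e^{-\Psi'}$.

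Pulling back local extensions of $f$ gives a well defined holomorphic section $f_D$ of $V_D$ on $D\cap\mu^{-1}(Z)$. Computing the shell integrals in these coordinates and using Fatou's lemma, we get
\begin{equation}\label{residue}
\sum_j\frac{\pi}{q_j+1}\int_{D_j}|f_{D_j}|_h^2\,e^{-\Psi'}\le\int_Z|f|^2_{\omega,h}\,dV[\Psi]=:\mathcal N .
\end{equation}
Since $h$ is locally bounded below, $f_D$ is locally $L^2$, and so it extends holomorphically to $D$.

\smallskip
\noindent\emph{Claim.} There are a nowhere dense analytic set $S\subset D$, containing the intersections of $D$ with the other components of $\Pi$, and a smooth section $\widetilde f$ of $V_D$, defined off $S$ near $D\cap\overline\Omega$ and equal to $f_D$ on $D\setminus S$, with the following property. Take a small chart as above, and let $\varrho(z)\le1$ be the norm of a system of generators of the ideal of $S$ in $D$. Then there are $a,C>0$ and an integrable function $e(z)$ such that, for almost every $z$, all $r\le\varrho(z)^C/C$ and all $\theta\in(0,1)$,
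\begin{align}
\int_{r/2<|w|<r}|\widetilde f|_h^2\,\frac{dA}{|w|^2}&\le C|f_D(z)|_h^2+r^a\varrho^{-C}e(z),\label{E1}\\
\int_{r/2<|w|<r}|\db\widetilde f|_h^2\,\frac{dA}{|w|^2}&\le r^a\varrho^{-C}e(z),\label{E2}\\
\lim_{r\to0}\int_{\theta r<|w|<r}|\widetilde f|_h^2\,\frac{dA}{|w|^2}&=\pi|\log\theta^2|\,|f_D(z)|_h^2 .\label{E3}
\end{align}

The Claim is proved in Lemma \ref{claim}. We now cut $\widetilde f$ off near $S$. Let $\ell$ be the logarithm of the squared norm of the canonical section of $\cO(D)$ for a smooth metric. Near $\overline\Omega$ choose a quasi-psh function $\zeta$, smooth off $S$, which locally equals $\log(|w|^2+\varrho^2)+O(1)$ \cite{Dem82}. Let $\chi_0:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
\[
\chi=\chi_0(M\zeta-M'-\ell),
\]
where first $M\ge2$ and then $M'$ are chosen large.

Then $\chi=1$ near $D\setminus S$. The support of $\chi$ lies close to $D$, in a region $|w|\le\eps\varrho^M$ with $\eps$ as small as we wish. On $\supp d\chi$, $|w|$ is comparable to $\varrho^M$. Moreover $\varrho\le C|z_i|$ whenever $c_i>0$. It follows that the supports of the cut-offs $\chi_j$ attached to different places are disjoint off $\Sigma=\bigcup_j S_j$, and that $e^{-\Psi'}\le C\varrho^{-C}$. For $M$ large, \eqref{E1} and \eqref{E2} apply whenever $r\le\eps\varrho^M$, and the sum of $r^a\varrho^{-C}e^{-\Psi'(z,0)}$ over $r=2^{-k}\eps\varrho^M$, $k\ge0$, is bounded.

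Set $\widehat f=\sum_j\chi_j\widetilde f_j$, a smooth section of $K_{\widetilde X}\otimes V$ on $\Omega\setminus\Sigma$. For $A$ large,
\[
\omega'=A\widetilde\omega+\sum_j\ddb\log\big(e^{M\zeta_j-M'}+e^{\ell_j}\big)
\]
is a K\"ahler form on $\Omega\setminus\Sigma$ with $\omega'\ge\widetilde\omega$ and $|d\chi_j|_{\omega'}\le C$. This follows from the fact that $\ddb\log(e^x+e^y)$ is a convex combination of $\ddb x$ and $\ddb y$ plus $e^{x+y}(e^x+e^y)^{-2}\,i\partial(x-y)\wedge\db(x-y)$. We assert that
\begin{gather}
\int_\Omega|\db\widehat f|^2_{\omega',h}\,e^{-\Psi}dV_{\omega'}<\infty,\label{finite}\\
\limsup_{m\to\infty}\int_{\Omega\cap\{-m-1<\Psi<-m\}}|\widehat f|^2_{\omega',h}\,e^{-\Psi}dV_{\omega'}\le\mathcal N.\label{shell}
\end{gather}

Recall that the $L^2$ density of an $(n,1)$-form decreases when the metric increases, and that of an $(n,0)$-form is independent of the metric. Note also that $\Psi'(z,w)=\Psi'(z,0)+O(|w|)$. The term $\chi\db\widetilde f$ is then square integrable, by summing \eqref{E2}. For fixed $z$, both $\supp d\chi$ and the part of a shell in $\supp\chi$ are covered by a bounded number of annuli $r/2\le|w|\le r$ with $r\le\eps\varrho^M$. By \eqref{E1}, the corresponding integrals in $w$ are at most $C(|f_D|_h^2e^{-\Psi'}+e)$, which is integrable in $z$. This proves \eqref{finite}, and it justifies dominated convergence in \eqref{shell}. For fixed generic $z$, the shell lies in an annulus with $|\log\theta^2|=1/(q+1)+o(1)$. So \eqref{shell} follows from \eqref{E3}, a partition of unity and \eqref{residue}.

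\medskip
\noindent\textbf{Step 2: The $\db$-equation.}
Let $b=b_m$ be smooth and convex, with $b(t)=t$ for $t\ge-m$, $b'(t)=0$ for $t\le-m-1$, and $b''\le1+1/m$. Note that $s'=1-WW''/(W')^2\in[0,1]$ and $s(\infty)=\infty$. For large $m$ put $y=-b(\Psi)$ and
\[
\eta=s(y),\qquad\lambda=\Big(s'(y)+\frac1m\Big)\frac{W'(y)}{W''(y)},\qquad h_m=he^{-\Psi}W'(y).
\]
On $\overline\Omega$ the function $y$ stays in a compact part of $I$. Hence $\eta$ and $\lambda$ are positive and bounded. Moreover $\eta+\lambda=(1+1/m)W'(y)/W''(y)$.

With $u=-\log W'$ we have $s'-su'=1$ and $su''-s''=s'W''/W'$. Therefore
\begin{multline*}
\eta\, i\Theta_{h_m}-\ddb\eta-\lambda^{-1}i\partial\eta\wedge\db\eta\\
\ge\eta\,(i\Theta_h+\ddb\Psi)+b'(\Psi)\,\ddb\Psi+b''(\Psi)\,i\partial\Psi\wedge\db\Psi .
\end{multline*}
We have $\eta\ge b'(\Psi)s(-\Psi)$. This is clear outside the shell. On the shell, $0\le b(\Psi)-\Psi\le1-b'(\Psi)$, so $\eta\ge s(-\Psi)-1+b'(\Psi)\ge b'(\Psi)s(-\Psi)$ as soon as $s(m)\ge1$. By \eqref{curv}, the right hand side above is thus at least $b''(\Psi)\,i\partial\Psi\wedge\db\Psi$.

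Let $Y$ be obtained from $\Omega$ by removing $\Pi$ and the analytic set where the Lelong number of $\det h$ is at least the constant $\nu_0$ of Theorem \ref{L2}. It has a complete K\"ahler metric \cite[Theorem 1.5]{Dem82}. We apply Theorem \ref{L2} on $(Y,\omega')$ to $h_m$ and
\[
\vartheta=\sqrt{b''(\Psi)}\,\db\Psi,\qquad g_1=-\sqrt{b''(\Psi)}\,\widehat f,\qquad g_2=(1-b'(\Psi))\,\db\widehat f .
\]
We obtain $\db\big((1-b'(\Psi))\widehat f\,\big)=\db\gamma_m+\beta_m$. By \eqref{shell}, \eqref{finite} and $W'(y)\le W'(\infty)$,
\begin{gather}
\limsup_{m\to\infty}\int_\Omega|\gamma_m|^2_{\omega',h}\,e^{-\Psi}W''(y)\,dV_{\omega'}\le W'(\infty)\,\mathcal N,\label{gam}\\
\lim_{m\to\infty}\int_\Omega|\beta_m|^2_{\omega',h}\,e^{-\Psi}dV_{\omega'}=0.\label{bet}
\end{gather}

\medskip
\noindent\textbf{Step 3: Passage to the limit.}
Put $F_m=(1-b'(\Psi))\widehat f-\gamma_m$. On $\{\Psi\ge-m\}$ we have $F_m=-\gamma_m$ and $e^{-\Psi}W''(y)=c(-\Psi)$. By \eqref{gam}, a subsequence converges weakly in $L^2$ on compact subsets of $\Omega\setminus\Pi$ to a section $F$ satisfying \eqref{est} on $\Omega$.

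On $\Omega\setminus\Sigma$ the forms $F_m$ and $\beta_m$ are locally $L^2$, so $\db F_m=\beta_m$ holds there \cite[Lemma 6.9]{Dem82}. Let $U\Subset\Omega\setminus\Sigma$ be a small ball. By \eqref{bet} and H\"ormander's theorem, we can solve $\db v_m=\beta_m$ on $U$ with $\int_U|v_m|^2e^{-\Psi}\to0$ for the Euclidean norm of a frame. The holomorphic sections $F_m-v_m$ are bounded on compact subsets of $U\setminus\Pi$, hence on compact subsets of $U$. Along our subsequence they converge locally uniformly to $F$. Thus $F$ is holomorphic on $\Omega\setminus\Sigma$. As $\Sigma$ has codimension at least two, $F$ extends to $\Omega$ and descends to $X'$.

Finally, let $U$ be centred at a generic point of a place $D$, and let $f'$ be the pull-back of a local holomorphic extension of $f$. Then $\widehat f-f'=O(|w|^{q+1})$. Hence $F_m-v_m-f'$ is square integrable for the weight $|w|^{-2q-2}$, so it is divisible by $w^{q+1}$. The same holds for $F-f'$. Since the Jacobian vanishes only to order $q$, we get $F=f$ on $Z\cap X'$.
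\end{proof}

It remains to prove the Claim. Multiplying $h$ by a smooth positive function affects neither orders nor \eqref{E1}--\eqref{E3}. So we work on a polydisc $U=U'\times\Delta$ with $D=U'\times\{0\}$, where $V$ is trivial and $h$ is Griffiths semipositive near $\overline U$. We write
\[
\phi=\nu\log|w|^2+\psi,\qquad \nu=\nu_D(\phi),
\]
where $\psi$ is psh. We may assume $\psi\le0$. If $\ord F\ge t$, then $u_F-(\nu+t)\log|w|^2$ is psh, so locally
\begin{equation}\label{upper}
|F|_h^2\le C|w|^{2t}e^{-\psi}\quad\text{almost everywhere.}
\end{equation}

For a psh function $u$, the Lelong number of $u(z,\cdot)$ at $0$ is at least $\nu_D(u)$, with equality for almost every $z$. Indeed, $e^{-k(u-\nu_D(u)\log|w|^2)}$ is integrable near almost every point of $D$, for every $k$, and Fubini's theorem applies.

Let $U'_0$ be the set of full measure where $\psi(z,\cdot)$ has Lelong number zero at $0$. For $z\in U'_0$, germs at $w=0$ on the disc $\{z\}\times\Delta$ have an order. Writing $F_z=F(z,\cdot)$, we have $\ord F_z\ge\ord F$, with equality for almost every $z$. By Jensen's inequality, the mean of $|F_z|^2_h$ on $|w|=r$ is at least $r^{2\ord F_z+o(1)}$. Hence, on such a disc as well as on $U$,
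\begin{equation}\label{lower}
\int|F|_h^2\,|w|^{-2-2t}<\infty\ \Longrightarrow\ \ord F\ge t .
\end{equation}

We have $\ord(F+F')\ge\min(\ord F,\ord F')$, and multiplication by a holomorphic function adds its order of vanishing along $D$. So sections whose orders are distinct modulo $\mathbb Z$ are linearly independent over $\cO(U)$. The set $\Gamma$ of orders of nonzero sections over $U$ therefore lies in at most $N$ cosets of $\mathbb Z$. Fix $\delta\in(0,1)$ with $\Gamma\cap(-\delta,\delta)\subset\{0\}$. Let $\cF^t\subset\cO(V)$ be the sheaf of sections of order at least $t$ along $D$.

\begin{lemma}\label{orders}
{\rm (a)} Let $z\in U_0'$, let $K$ be an integer, and let $R\ne0$ be a germ on $\{z\}\times\Delta$ with $\ord R>-1$. There is a section $F$ over $U$ with $F_z\equiv R$ modulo $w^K$ and $\ord F=\ord R$. In particular, all orders $>-1$ of germs, on these discs or at points of $D$, lie in $\Gamma$.

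{\rm (b)} The sheaf $\cF^t$ is coherent for $t>-1$.

{\rm (c)} If $f$ is holomorphic on $D$ and $|f|_h<\infty$ almost everywhere, then $\sigma f=F|_D$ for some $F\in\cF^0(U)$ and some nonzero $\sigma\in\cO(U')$.

{\rm (d)} If $h$ is not resonant, then for almost every $z$ the germs $R$ on $\{z\}\times\Delta$ satisfy
\begin{equation}\label{gap}
R(0)=0\ \text{ and }\ \ord R>-\delta\ \Longrightarrow\ \ord R\ge\delta .
\end{equation}
\end{lemma}

\begin{proof}
(a) We may assume $K>\nu+\ord R$. Replace $R$ by a polynomial congruent to it which vanishes to high order at the finitely many points of $\overline\Delta\setminus\{0\}$ where $e^{-2\psi(z,\cdot)}$ is not integrable. Its order is unchanged. Choose $t\in(-1,\ord R)$ with $[t,\ord R)\cap\Gamma=\emptyset$. By \eqref{upper} and H\"older's inequality, $R$ is square integrable on the disc for $he^{-\psi}|w|^{-2-2t}$.

Fix an integer $k\ge\nu$. Extend $w^kR$ by (B) with $\varphi=(k-\nu+1+t)\log|w|^2$, and divide by $w^k$. The result $F$ is square integrable on $U$ for $he^{-\psi}|w|^{-2-2t}$. This weight is bounded below, so $F$ is holomorphic. By \eqref{lower}, $t\le\ord F\le\ord R$, and the choice of $t$ gives equality on the right.

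(b) Take $K\ge\nu+t$, so that $w^K\cO(V)\subset\cF^t$. Let $j(F)\in\cO_D^{NK}$ be the class of $F$ modulo $w^K$. Choose a maximal family $F_1,\dots,F_k\in\cF^t(U)$ with $j(F_1)\wedge\dots\wedge j(F_k)\not\equiv0$. A germ $F$ lies in $\cF^t$ if and only if $j(F)\wedge j(F_1)\wedge\dots\wedge j(F_k)=0$. Sufficiency follows from Cramer's rule. For necessity, (a) shows that for almost every $z$ we have $j(F)(z)=j(F')(z)$ with $F'\in\cF^t(U)$. So $j(\cF^t)$ is the kernel of a map of free $\cO_D$-modules, and $\cF^t$ is locally finitely generated.

(c) Now choose a maximal family $F_1,\dots,F_k\in\cF^0(U)$ with $F_1\wedge\dots\wedge F_k\not\equiv0$ on $D$. For almost every $z$, (A) and \eqref{lower} give $R$ with $R(0)=f(z)$ and $\ord R\ge-\delta/2$. By (a), $\ord R\ge0$ and $f(z)$ is the value of an element of $\cF^0(U)$. So $f\wedge F_1\wedge\dots\wedge F_k=0$ on $D$, and Cramer's rule applies.

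(d) Keep this family, and let $z\in U_0'$ be such that the $F_i(z,0)$ are independent. Let $R\ne0$ satisfy the hypothesis of \eqref{gap}. By (a) there is $F\in\cF^0(U)$ with $F(z,0)=0$ and $\ord F_z=\ord R$. Near $z$ we have $F|_D=\sum a_iF_i|_D$, with $a_i$ holomorphic and $a_i(z)=0$. The germ $F'=F-\sum a_iF_i$ has order at least $0$ and is divisible by $w$. Since $F'/w$ cannot have order $-1$, we get $\ord F'>0$. But $F'_z=F_z$, so $\ord R>0$, and hence $\ord R\ge\delta$.
\end{proof}

The next lemma compares the norm on $D$ with the norm nearby. We put $p=12/\delta$ and use the norms $\|\cdot\|_r$ of (A).

\begin{lemma}\label{disc}
Let $h$ be Griffiths semipositive near $\overline\Delta$ and satisfy \eqref{gap}. Suppose that $\phi=\nu\log|w|^2+\psi$, where $\psi\le0$ is subharmonic with Lelong number zero at $0$. Let $r_0\le1/2$ and $J=\int_{\Delta_{r_0}}e^{-p\psi}dA<\infty$. Let $F$ be holomorphic on $\Delta_{r_0}$ with $|F|^2_h\le Le^{-\psi}$ almost everywhere and $E:=|F(0)|_h<\infty$. Then there are $a,C>0$, depending only on $\delta$, such that
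\begin{equation}\label{discbound}
\|F\|_r^2\le CE^2+CL\,r^ar_0^{-2}(1+J)\qquad(r\le r_0).
\end{equation}
Moreover, $\int_{\theta r<|w|<r}|F|_h^2|w|^{-2}dA\to\pi|\log\theta^2|E^2$ as $r\to0$, for every $\theta\in(0,1)$.
\end{lemma}

\begin{proof}
Normalize Riesz measures so that $\log|w|^2$ has mass $1$. Let $r_1\in(0,r_0]$ be maximal such that $\psi$ has mass at most $\delta/4$ on $\Delta_{r_1}$.

\smallskip
\emph{Step 1: Decay.} Let $r\le r_1$, and let $R$ be holomorphic on $\Delta_r$ with $\ord R\ge\delta$. We show that
\begin{equation}\label{decay}
\|R\|_{\theta r}\le C\theta^{\delta/2}\|R\|_r\qquad(0<\theta\le1/2).
\end{equation}
Rescale so that $r=1$. Then $|R|_h^2=|w|^{2\delta}e^{u-P}$, where $u$ is subharmonic and $P(w)=\int\log|w-x|^2d\tau(x)$ for a measure $\tau$ on $\Delta$ of mass $\eps\le\delta/4$. Since $P$ is bounded above, the submean inequality on $|w|=3/4$ and the maximum principle give $e^u\le C\|R\|_1^2$ on $\Delta_{1/2}$.

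By Jensen's inequality, $e^{-P}$ is at most an average of the functions $|w-x|^{-2\eps}$. Integrate against the probability measure that defines $\|\cdot\|_\theta$. By rearrangement, each of these functions has integral at most that of $|w|^{-2\eps}$, which is at most $2\theta^{-\delta/2}$. This proves \eqref{decay}.

\smallskip
\emph{Step 2: The uniform bound.} For $r\le r_1$, (A) gives $F_r$ on $\Delta_r$ with $F_r(0)=F(0)$ and $\|F_r\|_r\le E$. By \eqref{lower} and \eqref{gap}, $F-F_r$ has order at least $\delta$. So
\begin{equation}\label{rec}
\|F\|_{\theta r}\le\|F_r\|_{\theta r}+C\theta^{\delta/2}(\|F\|_r+E).
\end{equation}
Note that $\|\cdot\|_{\theta r}\le\theta^{-\delta/2}\|\cdot\|_r$. Fix $\theta$ with $C\theta^{\delta/2}\le1/2$ and iterate. For some $a\in(0,1]$ we get
\[
\|F\|_r^2\le CE^2+C(r/r_1)^a\|F\|^2_{r_1}\qquad(r\le r_1).
\]
H\"older's inequality gives $\|F\|_r^2\le CLr^{-\delta}J^{1/p}$ for all $r\le r_0$. Together these yield $\|F\|_r^2\le CE^2+CLr^ar_1^{-2}J^{1/p}$ for all $r\le r_0$.

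If $r_1=r_0$, this gives \eqref{discbound}. Otherwise $\psi$ has mass at least $\delta/4$ on $\overline\Delta_{r_1}$. Comparison with its Green potential gives $\psi\le\frac\delta2\log(3r_1)$ on $\Delta_{r_1}$. Hence $r_1^{-4}\le CJ$, and \eqref{discbound} follows again.

\smallskip
\emph{Step 3: The limit.} Let $F'$ be holomorphic on $\Delta_r$ with $F'(0)=F(0)$, and let $\xi\ne0$ be a constant covector. The mean of $|F'|^2_h$ on any circle about $0$ is at least $|\xi(F(0))|^2/\sup_{\Delta_r}|\xi|^2_{h^*}$. By upper semicontinuity of $|\xi|_{h^*}$, these means are at least $E^2-\eps(r)$, where $\eps(r)\to0$ independently of $F'$.

Using this on $\theta r<|w|<r$, we get $\|F_r\|_{\theta r}^2\le E^2+\theta^{-\delta}\eps(r)$. In \eqref{rec} let first $r\to0$ and then $\theta\to0$. Since $\|F\|_r$ is bounded, we obtain $\limsup_{r\to0}\|F\|_r\le E$. Combined with the lower bound, this shows that the mean of $|F|_h^2$ on $|w|=tr$ tends to $E^2$ in $L^1((0,1),t^{\delta-1}dt)$. The last assertion follows.
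\end{proof}

\begin{lemma}\label{claim}
The Claim in the proof of Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
If $f_D=0$, take $\widetilde f=0$. Otherwise $h$ is not resonant along $D$. By compactness and Lemma \ref{orders}(a), one $\delta$ serves for all small charts near $D\cap\overline\Omega$.

Let $\cJ\subset\cO_{\widetilde X}$ be the ideal of germs $\sigma$ such that $\sigma f_D$ is the restriction of a germ of $\cF^0\subset\cO(V_D)$. By Lemma \ref{orders}(b) and (c), it is coherent and its zero set is nowhere dense in $D$. The ideal $\cI(p\psi)$ does not depend on the chart. Its zero set does not contain $D$, since $\nu_D(\psi)=0$. Let $S$ be the union of the traces on $D$ of these two zero sets and of the other components of $\Pi$.

Cover $D\cap\overline\Omega$ by finitely many open sets $U_i$ on which $\cJ$ has generators $\sigma_{ik}$ with $\sigma_{ik}f_D=F_{ik}|_D$ and $F_{ik}\in\cF^0(U_i)$. Let $(\theta_i)$ be a subordinate partition of unity. With $\alpha=(i,k)$, set
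\[
a_\alpha=\frac{\theta_i\,\overline{\sigma_{ik}}}{\sum_{k'}|\sigma_{ik'}|^2},\qquad\widetilde f=\sum_\alpha a_\alpha F_\alpha,\qquad R_{\alpha\beta}=\sigma_\beta F_\alpha-\sigma_\alpha F_\beta .
\]
Since $\sum a_\alpha\sigma_\alpha=1$, we have $\widetilde f=f_D$ on $D\setminus S$ and
\begin{equation}\label{patch}
\sigma_\beta\widetilde f-F_\beta=\sum_\alpha a_\alpha R_{\alpha\beta},\qquad\sigma_\beta\,\db\widetilde f=\sum_\alpha\db a_\alpha\, R_{\alpha\beta}.
\end{equation}
Each $R_{\alpha\beta}$ vanishes on $D$ and has order at least $0$. As there is no resonance, its order is positive, hence at least $\delta$.

Work in a small chart. By the Nullstellensatz, local generating systems of $\cJ$ and of $\cI(p\psi)$ have norm at least $\varrho^k/C$ on $D$, for some $k$. Put $r_0(z)=\eps\varrho(z)^k$ with $\eps$ small. For each $z\notin S$, one generator of each ideal has modulus at least $\varrho^k/C$ on the whole disc $|w|<r_0(z)$. Call $\sigma_\beta$ the one for $\cJ$. The one for $\cI(p\psi)$ shows that
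\[
\varrho^{2k}(1+J)\ \text{ is integrable in } z,\qquad\text{where } J(z)=\int_{|w|<r_0(z)}e^{-p\psi}dA .
\]
On this disc $a_\alpha$ and $\db a_\alpha$ are $O(\varrho^{-C})$. By \eqref{upper} and \eqref{patch},
\[
|F_\beta/\sigma_\beta|_h^2\le C\varrho^{-C}e^{-\psi},\qquad
|\widetilde f-F_\beta/\sigma_\beta|_h^2+|\db\widetilde f|_h^2\le C\varrho^{-C}|w|^{2\delta}e^{-\psi}.
\]
H\"older's inequality gives $\int_{|w|<r}|w|^{2\delta-2}e^{-\psi}dA\le Cr^\delta J^{1/p}$ for $r\le r_0$. This proves \eqref{E2}. It also reduces \eqref{E1} and \eqref{E3} to the same statements for the holomorphic section $F_\beta/\sigma_\beta$. These follow from Lemma \ref{disc}, which applies for almost every $z$ by Lemma \ref{orders}(d).
\end{proof}

\section{Applications}

\subsection{Families}

\begin{proof}[Proof of Theorem \ref{family}]
The manifold $X$ is weakly pseudoconvex. Take $\Psi=\log|\pr|^2$, $I=(-\log R^2,\infty)$ and $W(t)=\int_{-\log R^2}^t(R^2-e^{-x})\,dx$. Then $c=1$ and $W'(\infty)=R^2$. Since $W''$ decreases, $WW''\le(W')^2/2$. We have $|f\wedge d\pr|^2dV[\Psi]=\pi|f|^2dV_{X_0,\omega}$, and there is no resonance by Remark \ref{rem}(a). So Theorem \ref{main} applies.
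\end{proof}

The next statement covers the metrics which are Nakano semipositive in the sense of \cite{Ina22}. For smooth metrics, the passage from $L^2$ estimates to curvature is due to \cite{DNWZ23}.

\begin{cor}\label{hormander}
In Theorem \ref{family}, the condition $i\Theta_h\ge0$ may be replaced by the following one. On every small coordinate ball, for every smooth strictly psh $\varphi$, every $\db$-closed $V$-valued $(0,1)$-form $g\in L^2(he^{-\varphi})$ equals $\db u$ with
\[
\int|u|^2_he^{-\varphi}\le\int|g|^2_{\ddb\varphi,h}\,e^{-\varphi},
\]
provided the right hand side is finite.
\end{cor}

\begin{proof}
We show that this condition implies $i\Theta_h\ge0$. Subscripts on $\varphi$ and $G$ denote derivatives. Let $\xi_1,\dots,\xi_n$ be affine holomorphic covectors, and put
\[
\gamma_j=G\xi_j^*,\qquad T_{jk}=\langle\gamma_j,\gamma_k\rangle_h=\xi_k\gamma_j,\qquad \mathcal L=\sum_{j,k}\partial_j\db_kT_{jk}.
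\]
Then $\mathcal L$ is a real measure. For smooth Griffiths semipositive metrics we have $|\db\gamma_j|_h^2\le\sum_k\partial_k\db_k|\xi_j|^2_{h^*}$. By convolution and Fatou's lemma, $Q=\sum_j|\db\gamma_j|_h^2$ is therefore locally integrable.

On $B(x,\eps)$ take $e^{-\varphi}=(1-|z-x|^2/\eps^2)^4$ and $u=\sum\varphi_j\gamma_j$. For holomorphic $F$, the function $\langle F,u\rangle_h=\sum\overline{\varphi_j}\,\xi_j(F)$ has mean zero on spheres about $x$. So $u$ is the minimal solution for $g=\db u$, and it satisfies the estimate. Put $g'=\sum\varphi_j\db\gamma_j$. Expanding both sides gives
\[
\int\sum(\varphi_j\overline{\varphi_k}-\varphi_{j\bar k})T_{jk}\,e^{-\varphi}\le2\operatorname{Re}\int\sum\varphi_j\,\db_kT_{jk}\,e^{-\varphi}+\int|g'|^2_{\ddb\varphi,h}\,e^{-\varphi}.
\]
After integration by parts, the first two integrals both equal $\int e^{-\varphi}d\mathcal L$. The last is at most $C\int_{B(x,\eps)}Q$. Dividing by $\eps^{2n}$ and letting $\eps\to0$, we get $\mathcal L_{\rm ac}\ge-CQ$ almost everywhere. By using a countable dense family, we may take the exceptional set independent of the $\xi_j$.

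At any other point, prescribe the values of the $\xi_j$ and choose $\partial\xi_j=-\xi_j\,\partial G\,G^{-1}$ there. Then $Q=0$ at that point, and
\[
0\le\mathcal L_{\rm ac}=\sum\xi_k\big(G_{j\bar k}-G_jG^{-1}G_{\bar k}\big)\xi_j^* .
\]
By \eqref{curvdef}, this is the Nakano form of $i\Theta_h$ evaluated on $(\gamma_j)$.
\end{proof}

\subsection{Resonant metrics}

\begin{proof}[Proof of Theorem \ref{counter}]
As in the examples of \cite{Rau15,Hos17}, the metric comes from a generically bijective map of bundles. Let $V^*$ be the kernel of the surjection
\[
\cO_X^2\to\cO_X(2)/w^k\cO_X(2),\qquad(\xi_0,\xi_1)\mapsto x_0^2\xi_0+x_1^2\xi_1,
\]
where $[x_0:x_1]\in\mathbb P^1$. Let $e_1,e_2$ be a local frame of $\cO_{\mathbb P^1}^2$ such that $e_1$ spans the kernel $\cO(-2)$ of $\cO^2\to\cO(2)$. Then $e_1,w^ke_2$ is a frame of $V^*$.

Let $h^*$ be induced by the Euclidean norm of $\cO_X^2$. Then $h$ is Griffiths semipositive and flat off $X_0$, and $\phi=k\log|w|^2+O(1)$. On $X_0$ the form $h^*$ is the pull-back of a smooth metric under the surjection $V^*|_{X_0}\to\cO(-2)$. So $h$ is finite and smooth on the subbundle $\cO(2)\subset V|_{X_0}$. Take for $f$ a nonzero section of $K_{X_0}\otimes\cO(2)\simeq\cO$. On all other fibres $K_X\otimes V\simeq\cO(-2)^2$, so $H^0(X,K_X\otimes V)=0$.
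\end{proof}

\begin{remark}
The set of orders of any quasi-positive metric at a point of $D$ is a finite union of progressions $-\nu_i+\mathbb Z_{\ge0}$ with $\nu_i\ge0$. If it contains $-1$, then some $\nu_i$ is a positive integer $k$. Add to the example above the trivial line bundles with metrics $|w|^{-2\nu_i}$. This gives a counterexample with the same set of orders. So no weaker condition on the set of orders can replace non-resonance in Theorem \ref{main}. An individual resonant metric may still satisfy \eqref{est}, as direct sums of line bundles do.
\end{remark}

\begin{proof}[Proof of Theorem \ref{flat}]
We use the local notation of Lemma \ref{orders}. No order lies in $(0,\delta)$, so $V^\flat=\cF^{\delta-1}$. This sheaf is coherent and torsion free, hence locally free outside a set of codimension at least two.

Let $\xi$ be a local section of its dual. Then $w^K\xi$ is a holomorphic section of $V^*$ for some $K$. Fix $\eps>0$. For almost every $x$ and every $e\in V_x$, apply (B) as in Lemma \ref{orders}(a). We get a section $F$ with $F(x)=e$ and
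\[
\int_U|F|_h^2\,e^{-\psi}|w|^{-2\eps}\le C|e|_h^2\,e^{-\psi(x)}|w(x)|^{-2\eps}.
\]
By \eqref{lower}, $F$ lies in $V^\flat$, so $\xi(F)$ is holomorphic. The maximum principle gives $|\xi(e)|\le C\|F\|_{L^2(U)}$, locally uniformly in $x$. Thus
\[
\log|w^K\xi|^2_{h^*}+\psi\le(K-\eps)\log|w|^2+C .
\]
Since $\nu_D(\psi)=0$ and $\eps$ is arbitrary, $\log|\xi|_{h^*}^2$ extends across $D$ as a psh function. So $h$ extends to a quasi-positive metric on the locally free locus of $V^\flat$; on $D$ its dual matrix is the limit of the means over small balls. In particular $h$ is locally bounded below in frames of $V^\flat$. Hence locally square integrable holomorphic sections belong to $V^\flat$ at generic points of $D$, and so they have order $>-1$.

Now let $F_\alpha$ be local sections of $V^\flat$ lifting $f$. Their differences lie in $wV^\flat$, so they have order at least $\delta$. For almost every $z$, the restriction of $V^\flat$ to $\{z\}\times\Delta$ has a polynomial frame whose determinant is a power of $w$. In this frame $h$ is Griffiths semipositive, $\psi$ is unchanged, and every germ vanishing at $0$ has order at least $\delta$. So \eqref{gap} holds. By (A) in this frame and \eqref{lower}, $\ord F_\alpha\ge-\delta/2$, hence $\ord F_\alpha\ge0$.

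The proof of Lemma \ref{claim} now applies with all $\sigma_\alpha=1$, and with Lemma \ref{disc} used in this frame. Steps 1 and 2 of the proof of Theorem \ref{main} are unchanged. Step 3 gives a holomorphic $F$ satisfying \eqref{est}. Repeating Step 3 in frames of $V^\flat$ shows that, at generic points of $Z$, $F$ lies in $V^\flat$ and $F-F_\alpha$ lies in $wV^\flat$. These are conditions on orders, so they hold along all of $Z$. They persist in the limit over the exhaustion, by the maximum principle in the same frames.
\end{proof}

\section{Appendix}

We prove here the estimate used in Step 2. For smooth metrics it is the twisted estimate of \cite{OT87}, in Demailly's form with an error term \cite{Dem15}.

\begin{thm}\label{L2}
There is $\nu_0=\nu_0(n,N)>0$ with the following property. Let $(Y,\omega)$ be a K\"ahler manifold of dimension $n$ which admits a complete K\"ahler metric. Let $h$ be a quasi-positive metric of rank $N$ such that all Lelong numbers of $\det h$ are less than $\nu_0$. Let $\eta,\lambda$ be bounded positive smooth functions and $\vartheta$ a bounded continuous $(0,1)$-form with
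\[
\eta\,i\Theta_h-\ddb\eta-\lambda^{-1}i\partial\eta\wedge\db\eta\ge i\bar\vartheta\wedge\vartheta .
\]
Let $g_1,g_2$ be square integrable $V$-valued forms of types $(n,0)$ and $(n,1)$ such that $g=\vartheta\wedge g_1+g_2$ is $\db$-closed. Then $g=\db\gamma+\beta$ with
\[
\|(\eta+\lambda)^{-1/2}\gamma\|\le\|g_1\|,\qquad\|\beta\|\le\|g_2\| .
\]
\end{thm}

We regularize $h$ by convolution. The resulting loss of Nakano positivity is unbounded. We absorb it into the gradient term of the Bochner--Kodaira--Nakano identity, by a matrix weighted version of the Fefferman--Phong inequality \cite{Fef83}.

For a smooth psh function $\phi$, let $\sigma(\phi)=\sqrt{\lambda_1\lambda_2}$, where $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues of its complex Hessian. Put $\sigma(\phi)=0$ if $n=1$. We use Skoda's theorem in its uniform form: if $\phi$ is psh on $B(0,2)$ and $\|\phi\|_{L^1}\le1$, then $\int_{B(0,1)}e^{-a\phi}\le C$, with $a,C>0$ depending only on $n$.

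\begin{lemma}\label{sigma}
{\rm (a)} If $h$ is smooth and Griffiths semipositive, then $i\Theta_h\ge-2n\,\sigma(\phi)\,\ddb|z|^2$, where $\phi=\log\det G$.

{\rm (b)} For smooth psh $\phi$ we have $\|\sigma(\phi)\|_{L^{3/2}(B(0,1))}\le C\|\phi\|_{L^1(B(0,2))}$.
\end{lemma}

\begin{proof}
(a) Diagonalize the trace $\ddb\phi$ of $i\Theta_h$. Then $0\le\Theta_{j\bar j}\le\lambda_j$. Griffiths positivity gives $|\langle\Theta_{j\bar k}e,e\rangle|\le\sqrt{\lambda_j\lambda_k}\,|e|^2$. By polarization, $\|\Theta_{j\bar k}\|\le2\sigma(\phi)$ for $j\ne k$.

(b) Assume $\|\phi\|_{L^1}=1$. The Chern--Levine--Nirenberg inequality for $\max(\phi,-k)$ bounds the integral of $\sigma^2$ over $B(0,1)\cap\{\phi>-k\}$ by $Ck^2$. The set $B(0,1)\cap\{\phi\le1-k\}$ has volume at most $Ce^{-ak}$. By H\"older's inequality, $\int\sigma^{3/2}\le C\sum_{k\ge1}k^{3/2}e^{-ak/4}$.
\end{proof}

Let $h$ be Griffiths semipositive on $B(0,2)$, with $G\le\Id$. For $|x|<1$ and $r\le1$, let $M(x,r)$ be the mean of $G$ over $B(x,r)$, and put $m(x,r)=\log\det M(x,r)\le0$. The matrix $M(x,r)$ increases with $r$ and dominates $G(x)$. As a function of $(x,t)$, the mean of $G(x+e^ty)$ over $|y|<1$ is Griffiths seminegative. So $m$ is convex in $\log r$.

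Call $(x,r_0)$ \emph{$\nu$-good} if $r_0<1$ and $m(x,r_0)\ge\nu\log r_0$. By convexity, $(x,r)$ is then $\nu$-good for every $r\le r_0$. Moreover, for such $r$ and $r\le r'\le1$,
\begin{equation}\label{doubling}
m(x,r')-m(x,r)\le\nu\log(r'/r),\qquad\text{hence}\quad M(x,r')\le(r'/r)^\nu M(x,r).
\end{equation}

\begin{lemma}\label{good}
For every $\tau>0$ there is $\nu=\nu(n,N,\tau)\in(0,1/10)$ such that, if $r\le\nu$ and $(x,r)$ is $\nu$-good, the mean of $|\phi-m(x,r)|$ over $B(x,8r)$ is at most $\tau$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $\nu_j\to0$. After an affine change of variable and a constant change of frame, we get matrices $G_j$ with $M_j(0,1)=\Id$ and $\Id\le M_j(0,R)\le R^{\nu_j}\Id$ for $1\le R\le1/\nu_j$. For a unit covector $\xi$, the psh function $u_j=\xi G_j\xi^*\ge0$ satisfies
\[
u_j(y)\le\big(R/(R-|y|)\big)^{2n}R^{\nu_j}\qquad(|y|<R).
\]
So $\limsup_j\sup_{B(0,9)}u_j\le1$, while the mean of $u_j$ over $B(0,9)$ is at least $1$. Hence $G_j\to\Id$ in $L^1(B(0,9))$. The psh functions $\log\det G_j$ are uniformly bounded above there and tend to $0$ in measure. They therefore tend to $0$ in $L^1(B(0,8))$, a contradiction.
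\end{proof}

\begin{lemma}\label{hardy}
Let $\tau$ be small, let $\nu$ be as in Lemma \ref{good}, and let $r_0\le\nu$. Suppose that $h$ is smooth and that $(x,r_0)$ is $\nu$-good for all $x$ in an open set $U\subset B(0,1/2)$. Let $0\le P\le\sigma(\phi)+\tau r_0^{-2}$, and let $0\le\theta\le1$ be continuous with support in $U$. Put $\theta^+(y)=\sup_{B(y,r_0)}\theta$ and $\rho_0=e^{m(\cdot,r_0)-\phi}$. Then every smooth section $u$ satisfies
\[
\int\theta P|u|_h^2\le C\tau\int\theta^+|\db u|_h^2+Cr_0^{-2n}\Big(\int_UP\rho_0\Big)\int_{B(0,1)}|u|_h^2 ,
\]
with $C=C(n,N)$. Moreover, $\|P\rho_0\|_{L^{6/5}(U)}$ is bounded in terms of $n,N,r_0$.
\end{lemma}

\begin{proof}
Put $r_k=2^{-k}r_0$, $\rho_k=e^{m(\cdot,r_k)-\phi}$ and $a_k=r_k(P\rho_k)^{1/2}\mathbf 1_U$. Let $A_k$ be the operator of averaging over balls of radius $r_k$, and put $T_k=a_kA_k$ for $k\ge0$.

Let $x\in U$ and $y\in B(x,r_k)$. By the submean inequality and \eqref{doubling},
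\[
G(y)\le CM(x,r_k)\le C\rho_k(x)G(x).
\]
The second inequality holds because the eigenvalues of $M(x,r_k)$ relative to $G(x)$ are at least $1$ and have product $\rho_k(x)$. Thus $|\cdot|^2_{h(x)}\le C\rho_k(x)|\cdot|^2_{h(y)}$. Apply the Bochner--Martinelli formula to $u$ times a cut-off function on $B(x,r_0)$, and split the kernel dyadically. On $U$ this gives
\begin{equation}\label{BM}
P^{1/2}|u|_h\le C\sum_{k\ge0}T_k(|\db u|_h)+C(P\rho_0)^{1/2}A_0(|u|_h).
\end{equation}
All kernels here are supported in $|x-y|<r_0$. So it suffices to bound the norm of $\sum T_k$ on $L^2$ by $C\sqrt\tau$.

If $x_0\in U$, then $\rho_k\le Ce^{m(x_0,r_k)-\phi}$ on $U\cap B(x_0,4r_k)$, by \eqref{doubling}. By Lemma \ref{good} and Skoda's theorem, the mean of $\rho_k^6\mathbf 1_U$ over this ball is at most $C$. By Lemma \ref{sigma}(b), the mean of $(r_k^2P)^{3/2}$ is at most $C\tau^{3/2}$. H\"older's inequality now gives, everywhere,
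\begin{equation}\label{morrey}
A_{k-1}\big(a_k^{12/5}\big)\le C\tau^{6/5},\qquad A_{k-1}(a_k^2)\le C\tau .
\end{equation}
The case $k=0$ proves the last assertion of the lemma.

Let $l=k+d$ with $d\ge0$. By monotonicity and \eqref{doubling}, $a_l\le2^{-d}a_k$ and $a_k\le2^{5d/4}a_l$. The kernel of $T_kT_l^*$ is at most that of $C2^{-d}a_kA_{k-1}a_k$. So the Cauchy--Schwarz inequality and \eqref{morrey} give $\|T_kT_l^*\|\le C\tau2^{-d}$.

Next put $b=A_l(a_ka_l)$. The kernel of $T_l^*T_k$ is at most that of $CbA_{k-1}$. By \eqref{morrey}, $b\le C\tau2^{5d/4}$ and $A_{k-1}(b^{6/5})\le C(2^{-d}\tau)^{6/5}$. Therefore
\[
\|T_l^*T_k\|^2\le C\sup A_{k-1}(b^2)\le C(\tau2^{5d/4})^{4/5}(2^{-d}\tau)^{6/5}=C\tau^22^{-d/5}.
\]
The Cotlar--Stein lemma \cite[Chapter VII]{Ste93} gives $\|\sum T_k\|\le C\sqrt\tau$.
\end{proof}

\begin{lemma}\label{reg}
For every quasi-positive $h$ on $Y$ there are smooth metrics $h_k\le h$ such that $h_k\to h$ and $\Theta_{h_k}\to\Theta_h$ almost everywhere. The $h_k$ and their Griffiths curvatures are locally bounded below, uniformly in $k$.
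\end{lemma}

\begin{proof}
Take a locally finite family of trivializing charts on which $he^{-C_i|z|^2}$ is Griffiths semipositive, and compactly supported smooth $\theta_i$ with $\sum\theta_i^2=1$. Let $G_{i,k}$ be the radial convolution of $e^{C_i|z|^2}G$ at scale $\eps_i/k$, with $\eps_i$ small. Put
\[
h^*_{i,k}=e^{-C_i|z|^2}(G_{i,k}+k^{-2}\Id),\qquad h_k^*=\sum_i\theta_i^2h^*_{i,k}\ge h^* .
\]
These forms are locally uniformly bounded. The convergence statements follow from Lebesgue's differentiation theorem for $G$, $dG$ and the measure $\partial\db G$.

The forms $h^*_{i,k}$ and $h^*_{j,k}$ are comparable on $\supp\theta_i\cap\supp\theta_j$, uniformly in $k$. Indeed, convexity of $m$ gives $M(x,2r)\le CM(x,r)$ for small $r$, locally uniformly in $x$. This handles the change of coordinates and of scale. The transition matrix varies by $O(1/k)$ on the balls involved, which produces an error $O(k^{-2})$.

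For a holomorphic covector $\xi$ without zeros, we have $|\xi|^2_{h_k^*}=\sum t_i^2e^{v_i}$ with $v_i$ psh and $t_i=\theta_ie^{-C_i|z|^2/2}$. Now $\ddb(t^2e^v)\ge e^v(\ddb t^2-4i\partial t\wedge\db t)$ for psh $v$. By comparability, $\ddb|\xi|^2_{h_k^*}\ge-C|\xi|^2_{h_k^*}\,\omega$ locally. Choosing $\xi$ with vanishing covariant derivative at a given point yields the curvature bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{L2}]
\emph{Step 1: The a priori inequality.} Let $h_k$ be as in Lemma \ref{reg}. Fix any K\"ahler metric on $Y$, still denoted by $\omega$, and a compact set $K$. We show that there are $\eps_k\to0$ such that, for the metric $h_k$ and all smooth $(n,1)$-forms $\alpha$ supported in $K$,
\begin{equation}\label{apriori}
\|(\vartheta\wedge)^*\alpha\|^2\le\|\sqrt{\eta+\lambda}\,\db^*\alpha\|^2+\|\sqrt\eta\,\db\alpha\|^2+\eps_k\|\alpha\|^2 .
\end{equation}
The hypothesis says that $i\Theta_{\eta h}\ge\Xi$, where
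\[
\eta\,\Xi=i\bar\vartheta\wedge\vartheta+(\eta^{-1}+\lambda^{-1})\,i\partial\eta\wedge\db\eta .
\]
Let $P_k\ge0$ be the least function with $i\Theta_{\eta h_k}\ge\Xi-P_k\omega$. Then $P_k\to0$ almost everywhere. Let $u=*\alpha$, a $V$-valued $(n-1,0)$-form. With norms and adjoint taken for $\eta h_k$, the Bochner--Kodaira--Nakano identity gives
\[
\|\db\alpha\|^2+\|\db^*\alpha\|^2\ge\int\langle[\Xi,\Lambda]\alpha,\alpha\rangle+\|\db u\|^2-\int P_k|u|^2 .
\]
This adjoint equals $\db^*_{h_k}-\eta^{-1}(\db\eta\wedge)^*$, and $\eta|x-y/\eta|^2\le(\eta+\lambda)|x|^2+(\eta^{-1}+\lambda^{-1})|y|^2$. So \eqref{apriori} will follow from
\begin{equation}\label{absorb}
\int P_k|u|^2_{\eta h_k}\le\int|\db u|^2_{\eta h_k}+o(1)\int|u|^2_{\eta h_k}.
\end{equation}

Near a point of $K$ choose a chart $B(0,2)$ in which $\omega$ is within a factor $2$ of a constant multiple of $\ddb|z|^2$. This constant scales $P_k|u|^2$ and $|\db u|^2$ in the same way, so we may ignore it. For suitable $A,A'$, the metrics $\eta h_ke^{A'-A|z|^2}$ and their limit are Griffiths semipositive, with dual matrices $G\le G_k\le\Id$. By Lemma \ref{sigma}(a), $P_k\le4n\,\sigma(\log\det G_k)+A''$ with $A''$ independent of $k$.

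Set $\nu_0=\nu(n,N,\tau)/2$, with $\tau$ to be chosen. By concavity of $\log\det$, $m(0,r)$ is at least the mean of $\log\det G$ over $B(0,r)$. The bound on the Lelong number then gives $m(0,r)>\nu\log r$ for some small $r$. By continuity, and since $G_k\ge G$, there is a neighbourhood $U$ of $0$ such that $(x,r_0)$ is $\nu$-good for every $G_k$, every $x\in U$ and every $r_0\le r$.

Cover $K$ by finitely many such sets, with a partition of unity $(\theta_i)$. Take $r_0$ so small that $\sum\theta_i^+\le2$ and that Lemma \ref{hardy} applies to $P_k/4n$ in each chart. Apply it to the coefficients of $u$. The functions $P_k\rho_0$, with $\rho_0$ formed from $G_k$, tend to $0$ almost everywhere and are bounded in $L^{6/5}(U)$. So their integrals tend to $0$. Summing over $i$ gives \eqref{absorb} with a factor $C(n,N)\tau$ in front of the gradient term. We choose $\tau=\tau(n,N)$ so that this factor is at most $1$.

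\smallskip
\emph{Step 2: Solving the equation.} Let $\omega_0$ be a complete K\"ahler metric and put $\omega_j=\omega+\omega_0/j$. Choose compactly supported cut-off functions $\chi_j$, equal to $1$ on an exhausting sequence of compact sets, with $|d\chi_j|_{\omega_j}\le1/j$. Choose $k=k(j)\ge j$ so that \eqref{apriori} holds for $\omega_j$ near $\supp\chi_j$ with $\eps_k\le j^{-2}$. We work with $(\omega_j,h_k)$. This does not increase the norms of $(n,0)$-forms or $(n,1)$-forms.

Let $\alpha$ be $\db$-closed and in the domain of $\db^*$. By Friedrichs' lemma, \eqref{apriori} applies to $\chi_j\alpha$. Writing $g=\chi_j\vartheta\wedge g_1+(1-\chi_j)\vartheta\wedge g_1+g_2$, we get
\[
|\langle g,\alpha\rangle|\le\|g_1\|_{\omega,h}\,\|\sqrt{\eta+\lambda}\,\db^*\alpha\|+\big(\|g_2\|_{\omega,h}+o(1)\big)\|\alpha\|,
\]
where $o(1)\to0$ as $j\to\infty$, independently of $\alpha$. Since $g$ is closed, orthogonal projection onto $\ker\db$ extends this to the whole domain of $\db^*$. The Hahn--Banach theorem gives $g=\db\gamma_j+\beta_j$ with
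\[
\|(\eta+\lambda)^{-1/2}\gamma_j\|\le\|g_1\|_{\omega,h},\qquad\|\beta_j\|\le\|g_2\|_{\omega,h}+o(1).
\]
The $h_k$ are locally uniformly bounded below, so a subsequence converges weakly in $L^2_{\rm loc}$ to a solution $(\gamma,\beta)$. By Egorov's theorem, $Y$ is exhausted up to a null set by compact sets on which $h_k\to h$ uniformly. Weak lower semicontinuity on these sets gives the two estimates.
\end{proof}

\end{document}
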